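\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Parity of partition numbers and mock theta coefficients]
{An improved bound for the parity of partition numbers and of coefficients of mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the partition function $p(n)$ takes each parity for
$\gg X^{4/5}(\log X)^{-4/5}(\log\log X)^{-3/5}$ integers $n\leq X$.
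The same bound holds for three-colored partitions and for the coefficients of eight classical mock theta functions. The best previous bound, due to Wang, was $X^{4/5}/\log X$. His norm argument is limited by the pole of a Hecke translate of the generating function. We cancel most of this pole by substituting many translates into an auxiliary polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Mock theta functions go back to Ramanujan's letter to Hardy of 1920. Two of the classical examples are
\begin{align*}
f^{(3)}(q):=\sum_{n=0}^\infty\frac{q^{n^2}}{(-q;q)_n^2},\qquad
\mu^{(2)}(q):=\sum_{n=0}^\infty\frac{(-1)^nq^{n^2}(q;q^2)_n}{(-q^2;q^2)_n^2},
\end{align*}
where $(a;q)_n=\prod_{0\leq j<n}(1-aq^j)$ and the superscript is the order. We name the mock theta functions as in \cite{Wang-mock}, and we write $c(g;n)$ or $[q^n]g$ for the coefficient of $q^n$ in a series $g$.

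Wang \cite{Wang-mock} examined the 44 classical mock theta functions modulo 2. For 21 of them he proved that almost all coefficients are even. For the other 23 he conjectured that the odd coefficients have density $\frac12$ or $\frac14$. Eight of these 23 are governed by the numbers $p_{-u}(n)$ defined by
\begin{align*}
\sum_{n=0}^\infty p_{-u}(n)q^n=\frac{1}{(q;q)_\infty^u},
\end{align*}
where $p_{-1}(n)=p(n)$ is the partition function. Indeed, it is shown in \cite{Wang-mock} that, modulo 2,
\begin{align}
&c(f^{(3)};n)\equiv c(\phi^{(3)};n)\equiv c(\phi^{(6)};n)\equiv c(2\mu^{(6)};2n)\equiv p(n), \label{mock-1}\\
&c(\mu^{(2)};n)\equiv c(U_0^{(8)};n)\equiv p_{-3}(n),\qquad c(S_j^{(8)};n)\equiv p_{-3}(2n+j)\quad (j=0,1). \label{mock-2}
\end{align}
Thus Wang's conjecture contains the conjecture of Parkin and Shanks \cite{PS} that
\begin{align*}
N_i(X):=\#\{0\leq n\leq X: p(n)\equiv i \ (\mathrm{mod}\ 2)\}\sim \frac{X}{2},\qquad i=0,1.
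\end{align*}

Kolberg \cite{Kolberg} proved that $N_0(X)$ and $N_1(X)$ are unbounded, and Nicolas, Ruzsa and S\'ark\"ozy \cite{NRS} obtained lower bounds of the form $X^{1/2-o(1)}$. Bella\"iche and Nicolas \cite{BN} and Bella\"iche, Green and Soundararajan \cite{BGS} showed, respectively, that
\begin{align*}
N_0(X)\gg\sqrt{X}\log\log X \quad\text{and}\quad N_1(X)\gg\frac{\sqrt X}{\log\log X}.
\end{align*}
Zheng \cite[Appendix]{OS} improved the second bound to $\sqrt X$. In 2026, Wang raised the exponent for both parities, first to $3/4$ in \cite{Wang-34} and then to $4/5$ in \cite{Wang-45}, where he proved that
\begin{align}\label{wang-bound}
N_i(X)\gg\frac{X^{4/5}}{\log X},\qquad i=0,1.
\end{align}
The result of \cite{Wang-45} covers all multipartition functions, and also progressions whose modulus is a power of two.

Our main result improves \eqref{wang-bound}.
\begin{theorem}\label{thm-main}
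Let $u\in\{1,3\}$, let $t\geq1$ be a power of two, and let $r\in\Z$. For $i\in\{0,1\}$ and all sufficiently large $X$,
\begin{align*}
\#\{0\leq n\leq X: n\equiv r\ (\mathrm{mod}\ t),\ p_{-u}(n)\equiv i\ (\mathrm{mod}\ 2)\}
\gg_t\frac{X^{4/5}}{(\log X)^{4/5}(\log\log X)^{3/5}}.
\end{align*}
\end{theorem}
By \eqref{mock-1} and \eqref{mock-2} we get the following consequence.
\begin{corollary}\label{cor-mock}
Let $g$ be one of
\begin{align*}
\mu^{(2)}(q),\ f^{(3)}(q),\ \phi^{(3)}(q),\ \phi^{(6)}(q),\ 2\mu^{(6)}(q),\ S_0^{(8)}(q),\ S_1^{(8)}(q),\ U_0^{(8)}(q).
\end{align*}
Then $c(g;n)$ takes each parity for $\gg X^{4/5}(\log X)^{-4/5}(\log\log X)^{-3/5}$ integers $n\leq X$.
\end{corollary}
The gain over \eqref{wang-bound} is the factor $(\log X)^{1/5-o(1)}$. We have not been able to increase the exponent $4/5$, and the conjectures above remain open.

We start from the method of \cite{Wang-45}. The Hecke translate of index $k$ of the generating function has a pole of order about $k$. Its sections modulo a power of two $B$ are Galois conjugates, and their norm shows that most of them have a nonzero coefficient at an exponent $\ll B^2+k/B$. Balancing the two terms gives $k\asymp B^3$, and this leads to \eqref{wang-bound}. To do better we have to reduce the cost of the pole.

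For this we use $h^2$ translates at once, with indices of the form $a_i+b_j$. Their polar parts form a matrix of rank one. A determinant would cancel most of these poles, but each of its terms involves only $h$ of the entries, and so a few entries of low order can spoil its vanishing. We use instead a multilinear polynomial of degree $h^2/4$ that vanishes to high order on matrices of rank one. It is found by counting dimensions, as in Siegel's lemma. This step was suggested by the interpolation in many variables of Brakensiek et al.\ \cite{BCPZZ}, and it is close in spirit to the equations for non-rigid matrices of Kumar and Volk \cite{KV}. As the polynomial is not explicit, the main task is to keep its value from being zero. We do so by computing exact valuations at the supersingular point and by choosing $a_i$ and $b_j$ so that one monomial dominates there.

Section \ref{sec-pre} states the results that we quote. The valuations are computed in Section \ref{sec-val}, the polynomial is constructed in Section \ref{sec-poly}, and the indices are chosen in Section \ref{sec-grid}. We prove Theorem \ref{thm-main} in Section \ref{sec-proof} and discuss the limits of the method in Section \ref{sec-concluding}.

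\section{Preliminaries}\label{sec-pre}
Throughout, $u$, $t$ and $r$ are fixed as in Theorem \ref{thm-main}, and implied constants may depend on $t$. Series in $q$ are taken in $\F_2((q))$, and $\ord_q f$ is the least exponent occurring in $f$. Put
\begin{align*}
D:=q(q^{24};q^{24})_\infty,\qquad M:=D^{-1},\qquad\text{so that}\quad M^u=\sum_{n\geq0}p_{-u}(n)q^{24n-u}.
\end{align*}
The identities of Euler and Jacobi give
\begin{align}\label{D-theta}
D=\sum_{n>0,\ (n,6)=1}q^{n^2},\qquad D^3=\sum_{n>0,\ n\text{ odd}}q^{3n^2}.
\end{align}
For $f=\sum a_nq^n$, a prime $\ell\geq5$ and a power of two $B$, define the Hecke operator and the sections
\begin{align*}
T_\ell f:=\sum_n a_{\ell n}q^n+\sum_n a_nq^{\ell n},\qquad
\cP_b^{(B)}f:=\sum_{n\equiv b\ (\mathrm{mod}\ B)}a_nq^n.
\end{align*}
All exponents of $D^i$ are congruent to $i$ modulo 24, and $T_\ell$ multiplies the class of an exponent modulo 24 by $\ell$. For powers of two $m\geq4$ and $B\geq8$, let
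\begin{align*}
\theta_{a,m}:=\sum_{n\in\Z,\ n\equiv a\ (\mathrm{mod}\ m)}q^{3n^2},\qquad
K:=\F_2(M),\qquad K_B:=K(\theta_{a,B/2}: a\text{ odd}).
\end{align*}
Note that $\theta_{1,4}=\theta_{3,4}=D^3$ and $K_8=K$.

\begin{lemma}\label{lem-wang}
(Cf.\ \cite[Lemmas 2.1 and 2.3--2.5]{Wang-45}.)
\begin{enumerate}
\item Each $T_\ell$ maps $\F_2[M]$ into itself.
\item For odd $a$ we have
\begin{align}\label{theta-id}
\theta_{a,2m}+\theta_{a+m,2m}=\theta_{a,m},\qquad
\theta_{a,2m}\theta_{a+m,2m}=D^{3m^2/2}\theta_{a+m/2,m}^2.
\end{align}
\item The extension $K_B/K$ is cyclic of degree $B/8$. Its Galois group has a generator $\sigma$ with $\sigma(\theta_{a,B/2})=\theta_{3a,B/2}$.
\item Let $B\geq16$ and $f\in\F_2[M]$. Then $\cP_b^{(B)}f$ lies in $K_B$, it is integral over $\F_2[M,M^{-1}]$, and $\sigma(\cP_b^{(B)}f)=\cP_{9b}^{(B)}f$.
\end{enumerate}
\end{lemma}
The powers of 9 run through the classes modulo $B$ that are $1$ modulo 8. We can therefore list the elements of $\mathrm{Gal}(K_B/K)$ as $\tau_w$, where $1\leq w<3B$ and $w\equiv1\pmod{24}$, in such a way that
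\begin{align}\label{tau-w}
\tau_w(\cP_b^{(B)}f)=\cP_{wb}^{(B)}f,\qquad f\in\F_2[M].
\end{align}

We also need three results from analytic number theory. Let $\e(x)=e^{2\pi ix}$.
\begin{lemma}\label{lem-bilinear}
(Cf.\ \cite[Lemma 13.8]{IK}.) Suppose that $|\alpha-a/\ell|\leq\ell^{-2}$ with $(a,\ell)=1$, and that $|x_m|,|y_n|\leq1$. Then
\begin{align*}
\sum_{mn\leq N,\ m>U,\ n>V}x_my_n\e(\alpha mn)\ll\Big(\frac NU+\frac NV+\frac N\ell+\ell\Big)^{1/2}N^{1/2}(\log N)^2.
\end{align*}
\end{lemma}
The other two are due to Gallagher \cite{Gallagher}. We state them in the form given by Montgomery and Vaughan.
\begin{lemma}\label{lem-mean}
(Cf.\ \cite[Lemma 4.2]{MV}.) For a finitely supported sequence $(x_k)$ and $H>0$,
\begin{align*}
\int_{|\beta|\leq1/(2H)}\Big|\sum_kx_k\e(k\beta)\Big|^2d\beta\ll H^{-2}\int_{-\infty}^\infty\Big|\sum_{x<k\leq x+H}x_k\Big|^2dx.
\end{align*}
\end{lemma}
For a given large $P$ there is at most one exceptional primitive character $\widetilde\chi$ of conductor at most $P$, with exceptional zero $\widetilde\beta\in(\frac12,1)$. Its conductor tends to infinity with $P$; see \cite[Lemma 4.1]{MV}. For primitive $\chi$, let $\delta_\chi(n)$ be $1$ if $\chi$ is principal, $-n^{\widetilde\beta-1}$ if $\chi=\widetilde\chi$, and $0$ otherwise.
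\begin{lemma}\label{lem-PNT}
(Cf.\ \cite[Lemma 4.3]{MV}.) There are absolute constants $c,c'>0$ such that, for $\exp(\sqrt{\log N})\leq P\leq N^{c'}$,
\begin{align*}
\sum_\chi\max_I\Big(|I|+\frac NP\Big)^{-1}\Big|\sum_{p\in I}\chi(p)\log p-\sum_{n\in I}\delta_\chi(n)\Big|\ll\exp\Big(-c\,\frac{\log N}{\log P}\Big).
\end{align*}
Here $\chi$ runs over the primitive characters of conductor at most $P$, and $I$ runs over the subintervals of $(0,N]$.
\end{lemma}

\section{Valuations at the supersingular point}\label{sec-val}
Let $v$ be the valuation of $K$ at $M=0$, with $v(M)=1$. By \eqref{theta-id}, the element $y=\theta_{1,8}/D^3+D^{12}+D^6+D^3$ of $K_{16}$ satisfies $y^2+y=M^{-3}$. Hence $v$ ramifies in $K_{16}$. Since $K_B/K$ is cyclic of 2-power degree, $v$ is totally ramified in every $K_B$. We denote its unique extension by $v$ as well. This extension is Galois invariant, and a uniformizer of $K_B$ has valuation $8/B$.

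The following is the norm argument of \cite{Wang-45}.
\begin{lemma}\label{lem-norm}
If $y\in K_B$ is nonzero and integral over $\F_2[M,M^{-1}]$, then
\begin{align*}
\sum_w\ord_q(\tau_wy)\leq-\frac B8\,v(y).
\end{align*}
\end{lemma}
\begin{proof}
The norm of $y$ is a nonzero Laurent polynomial in $M$ whose lowest exponent is $Bv(y)/8$. Its $q$-order is the negative of its highest exponent.
\end{proof}

In \cite{Wang-45} a lower bound for the valuation of a section is enough. We need the exact value.
\begin{prop}\label{prop-val}
Let $b$ be odd, and let $f\in\F_2[M]$ be a nonzero series whose exponents are all congruent to $b$ modulo $8$. For every power of two $B\geq8$,
\begin{align*}
v\big(\cP_b^{(B)}f\big)=v(f)-\frac{B^2-64}{16}.
\end{align*}
\end{prop}
\begin{proof}
The derivation $\partial=q\frac{d}{dq}$ sends a series to its odd part. Since $\partial M=M$ and $K_B/K$ is separable, $\partial$ restricts to a nonzero derivation of $K_B$. Its kernel there consists of the squares in $K_B$. Consequently, a series whose square lies in $K_B$ lies in $K_B$ itself.

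Write $\Theta=\theta_{1,B/2}=q^3g_0^B$ with $g_0\in\F_2[[q]]$, and put $z=\partial g_0/g_0$. The two sections of $\Theta$ modulo $2B$ are $\theta_{1,B}=(1+z)^B\Theta$ and $\theta_{1+B/2,B}=z^B\Theta$. Hence $z\in K_{2B}$. By Lemma \ref{lem-wang}(2) and (3), these two sections are interchanged by the nontrivial automorphism of $K_{2B}/K_B$. Thus $K_{2B}=K_B(z)$ and $z^2+z\in K_B$. For fixed $m$, the series $\theta_{a,m}$ with $a$ odd are conjugate and so have the same valuation. The product formula in \eqref{theta-id} with $m=B/2$ now gives $v(z^B)=-3B^2/16$, that is,
\begin{align}\label{v-z}
v(z)=-\frac{3B}{16}.
\end{align}

Next we show that
\begin{align}\label{log-der}
v(\partial x/x)\geq-\frac{3(B-8)}{16}\qquad\text{for all } x\in K_B^\times.
\end{align}
If $\pi$ is a uniformizer of $K_B$, then $\partial x/x=\frac{\pi}{x}\frac{dx}{d\pi}\cdot\partial\pi/\pi$, and the first factor has nonnegative valuation. So it suffices to treat $x=\pi$. For $B=8$ we can take $\pi=M$. Suppose that \eqref{log-der} holds for $B$, and let $\pi'$ be a uniformizer of $K_{2B}$. By \eqref{v-z}, the element $z^2+z$ has a pole of order $3B^2/64$ in $\pi$. The different exponent of the Artin--Schreier extension $K_{2B}/K_B$ is therefore $m+1$ for some $m\leq3B^2/64$ (see \cite[Proposition 3.7.8]{Stichtenoth}). This exponent is the order of $d\pi/d\pi'$ in $\pi'$. Hence
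\begin{align*}
v(\partial\pi'/\pi')=v(\partial\pi/\pi)-v\Big(\frac{\pi'}{\pi}\frac{d\pi}{d\pi'}\Big)
=v(\partial\pi/\pi)-\frac{4m}{B}\geq-\frac{3(2B-8)}{16},
\end{align*}
and \eqref{log-der} follows by induction.

The proposition is trivial for $B=8$. Assume it for $B$, and write $G=\cP_b^{(B)}f=q^bg^B$, so that $g\neq0$. Choose $j$ with $3j\equiv b\pmod B$, and note that $j$ is odd. Then $G/\Theta^j=x^B$, where $x=q^{(b-3j)/B}g/g_0^j$ lies in $K_B$. It follows that
\begin{align*}
\partial g/g\in z+\partial x/x+\F_2.
\end{align*}
By \eqref{v-z} and \eqref{log-der}, both $\partial g/g$ and $1+\partial g/g$ have valuation $-3B/16$. The two sections of $G$ modulo $2B$ are $(\partial g/g)^BG$ and $(1+\partial g/g)^BG$. Each has valuation $v(G)-3B^2/16$, which is the assertion for $2B$.
\end{proof}

For a product $k=pp'$ of two distinct primes greater than 5, put
\begin{align*}
F_k:=T_pT_{p'}M^u\in\F_2[M].
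\end{align*}
All exponents of $F_k$ are congruent to $-uk$ modulo 24. From the definition of $T_\ell$ we see that
\begin{align}\label{Fk}
F_k=q^{-uk}+O(q),\qquad [q^m]F_k=[q^{km}]M^u\quad\text{if } (m,k)=1.
\end{align}
We now exhibit two families of indices that lie in the same class modulo 24 but can be told apart by $v(F_k)$. Set
\begin{align*}
(\kappa,c_1,c_0,\iota):=\begin{cases}(11,7,13,11)&\text{if } u=1,\\ (23,11,23,21)&\text{if } u=3.\end{cases}
\end{align*}
\begin{lemma}\label{lem-color}
Let $k=pp'\equiv\kappa\pmod{24}$. If $p\equiv c_1\pmod{24}$, then $v(F_k)=\iota$. If $p\equiv c_0\pmod{24}$, then $v(F_k)>\iota$.
\end{lemma}
\begin{proof}
Only powers $M^i$ with $i\equiv u\kappa\equiv\iota\pmod{24}$ occur in $F_k$, so we have to find the coefficient of $M^\iota$. For $j\neq0$ the constant term of $M^j$ vanishes, because $M^j$ is obtained by repeated squaring from a series with odd exponents. Hence the required coefficient is the constant term of $F_kD^\iota$. The operators $T_\ell$ are self-adjoint for the constant term pairing. Writing $d_i(m)=[q^m]D^i$, we find that the coefficient equals
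\begin{align*}
[q^0]\big(M^u\cdot T_pT_{p'}D^\iota\big)=d_\iota(uk)=[q^{up'}]T_pD^\iota.
\end{align*}

The span of $1,D,\dots,D^\iota$ is stable under each $T_\ell$ (cf.\ \cite{CMM}). Indeed, it is the reduction of the lattice with basis $E_4(3z)^{\iota-j}\eta(3z)^{8j}$, $0\leq j\leq\iota$. This is the Hecke-stable lattice of all $g(3z)$ with integer coefficients, where $g$ has weight $4\iota$ on the normal subgroup of index 3 in $\mathrm{SL}_2(\Z)$. Since $\iota<24$, it follows that $T_\ell D^\iota\in\{0,D^j\}$, where $j$ is the least positive residue of $\ell\iota$ modulo 24, and that $T_\ell D^\iota=0$ if $j>\iota$.

Let $p\equiv c_0$. Then $j=23$ if $u=1$, and $j=3$ if $u=3$. In both cases $[q^{up'}]T_pD^\iota=0$, where in the second case we use \eqref{D-theta}.

Let $p\equiv c_1$. Put $\jmath=(\iota+24)/5$, which is $7$ or $9$. Since $d_\iota(\iota+24)\equiv\iota\equiv1\pmod 2$, we have $T_5D^\iota=D^\jmath$. Also $p\iota\equiv5u\pmod{24}$, and so
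\begin{align*}
T_pD^\iota=d_\iota(5up)D^{5u}=d_\jmath(up)D^{5u}.
\end{align*}
It remains to check that $d_\jmath(up)=d_{5u}(up')=1$. We use \eqref{D-theta} and count solutions in positive integers.

If $u=1$, then $(p,p')\equiv(7,5)\pmod{24}$. As $D^7=D^4D^3$ and $D^5=DD^4$, the two coefficients count the representations $p=4x^2+3y^2$ with $(x,6)=(y,2)=1$, and $p'=x^2+4y^2$ with $(xy,6)=1$. If $u=3$, then $(p,p')\equiv(3,5)\pmod8$. As $D^9=D^3D^6$ and $D^{15}=D^3D^{12}$, they count the representations $p=x^2+2y^2$ and $p'=x^2+4y^2$ with $xy$ odd. In each case the side conditions are forced by the residue class of the prime, and there is exactly one representation by the theorems of Fermat and Euler.
\end{proof}

\section{An auxiliary polynomial}\label{sec-poly}
We call an $h\times h$ matrix $(\gamma_{ij})$ of zeros and ones a \emph{staircase} if there are real numbers $\alpha_i$ and $\beta_j$ such that $\gamma_{ij}=1$ exactly when $\alpha_i+\beta_j\geq0$. A matrix $E$ over $\F_2((q))$ is called \emph{special} if
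\begin{align}\label{special}
E_{ij}=\xi_i\zeta_j\lambda^{\gamma_{ij}}
\end{align}
for some staircase $(\gamma_{ij})$ and some series $\xi_i$, $\zeta_j$ and $\lambda\neq0$. Every matrix of rank at most one is special. The staircases will be needed only for counting even values.

\begin{prop}\label{prop-poly}
Let $h$ be a sufficiently large multiple of $4$, and put $d=h^2/4$ and $s=\lceil4h\log h\rceil$. There is a nonzero multilinear polynomial $\Phi\in\F_2[X_{ij}:1\leq i,j\leq h]$, homogeneous of degree $d$, with the following property. For every special matrix $E$, all monomials of $\Phi(E+X)$ have degree at least $d-s$ in the variables $X_{ij}$.
\end{prop}
\begin{proof}
Write $\Phi=\sum_{|I|=d}\phi_IX^I$, where $I$ runs over sets of positions and $X^I=\prod_{(i,j)\in I}X_{ij}$. There are $\binom{h^2}{d}$ unknowns $\phi_I$. We require that
\begin{align*}
\sum_{I\supseteq J}\phi_IE^{I\setminus J}=0\qquad\text{whenever } |J|<d-s,
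\end{align*}
for every staircase, and identically in the parameters $\xi_i,\zeta_j,\lambda$ of \eqref{special}. Each such identity involves at most $(h+1)^{2h}(h^2+1)$ monomials in these parameters, and each monomial gives one linear equation over $\F_2$.

A staircase is determined by an ordering of the rows and the number of ones in each column, so there are at most $h!(h+1)^h$ of them. Moreover, $\binom{h^2}{j-1}<\frac13\binom{h^2}{j}$ for $1\leq j\leq d$, so there are fewer than $3^{-s}\binom{h^2}{d}$ sets $J$. The number of equations is thus less than
\begin{align*}
(h+1)^{4h+2}\,3^{-s}\binom{h^2}{d}.
\end{align*}
Since $\log3>1$, this is smaller than the number of unknowns when $h$ is large.
\end{proof}

\section{Products of two primes in a prescribed pattern}\label{sec-grid}
Let $Y$ be large, and put $\cL=\log Y$ and $W=24t$. For $Y^{2/5}\leq R\leq Y^{9/20}$ and $e\in\{0,1\}$, let $\cK_e(R)$ be the set of products $k=pp'$ of primes with
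\begin{align}\label{K-defn}
R<p\leq2R,\quad \frac YR<p'\leq\frac{2Y}{R},\quad p\equiv c_e\ (\mathrm{mod}\ 24),\quad pp'\equiv\kappa\ (\mathrm{mod}\ W).
\end{align}
By the prime number theorem for progressions,
\begin{align}\label{mass}
\sum_{pp'\in\cK_e(R)}\log p\log p'=\frac{Y}{8\varphi(W)}\big(1+O(\cL^{-10})\big).
\end{align}
Let $\mu_e$ be the probability measure on $\cK_e(R)$ proportional to $\log p\log p'$. It is supported on $(Y,4Y]$, and there is a constant $C=C(t)$ such that
\begin{align}\label{mu-bound}
\mu_e(k)\leq C\cL^2/Y.
\end{align}
The aim of this section is to prove the following result.
\begin{prop}\label{prop-grid}
There is a constant $c_*>0$ such that the following holds for large $Y$, uniformly in $R$. Let $2\leq h\leq c_*\cL/(\log\cL)^2$, and let $(e_{ij})$ be any $h\times h$ matrix of zeros and ones. Let $\cB$ be a set of integers with $\mu_0(\cB),\mu_1(\cB)\leq\frac1{100}$. Then there are integers $a_i$ and $b_j$ such that $a_i+b_j\in\cK_{e_{ij}}(R)$ for all $i,j$, and $a_i+b_j\in\cB$ for at most $h^2/20$ pairs $(i,j)$.
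\end{prop}

We first show that $\mu_0$ and $\mu_1$ have nearly the same Fourier transform. Put $f=\mu_1-\mu_0$ and $\widehat f(\alpha)=\sum_kf(k)\e(k\alpha)$. With $c$ as in Lemma \ref{lem-PNT}, let
\begin{align*}
Q=\exp\Big(\frac{c\cL}{30\log\cL}\Big).
\end{align*}
Let $\mathfrak M$ be the set of $\alpha\in\mathbb R/\Z$ within $Q/Y$ of a fraction with denominator at most $Q$. Our treatment of $\mathfrak M$ follows \cite{MV}.
\begin{lemma}\label{lem-fourier}
We have
\begin{align*}
\sup_{\alpha\notin\mathfrak M}|\widehat f(\alpha)|\ll\cL^4Q^{-1/2}\qquad\text{and}\qquad
\int_{\mathfrak M}|\widehat f(\alpha)|^2d\alpha\ll Y^{-1}\cL^{-10}.
\end{align*}
\end{lemma}
\begin{proof}
If $\alpha\notin\mathfrak M$, Dirichlet's theorem gives a reduced fraction $a/\ell$ with $Q<\ell\leq Y/Q$ and $|\alpha-a/\ell|\leq\ell^{-2}$. The first bound follows from Lemma \ref{lem-bilinear} after splitting $p$ and $p'$ into classes modulo $W$.

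For the second bound, let $\omega(p)$ be $1$ if $p\equiv c_1\pmod{24}$, $-1$ if $p\equiv c_0\pmod{24}$, and $0$ otherwise. Put $g(pp')=\omega(p)\log p\log p'$ for all primes $p,p'$ in the two ranges of \eqref{K-defn}, and let $g$ vanish elsewhere. By \eqref{mass}, the function $f$ differs from $8\varphi(W)Y^{-1}g\cdot1_{k\equiv\kappa\,(W)}$ by $O(\cL^{-10}(\mu_0+\mu_1))$. This difference is negligible by \eqref{mu-bound} and Parseval's identity. Detecting the congruence by additive characters modulo $W$, we are reduced to proving that
\begin{align}\label{major-goal}
\sum_{\ell\leq WQ}\ \sum_{\substack{a\ \mathrm{mod}\ \ell\\(a,\ell)=1}}\int_{|\beta|\leq Q/Y}|\widehat g(a/\ell+\beta)|^2d\beta\ll Y\cL^{-10}.
\end{align}

The support of $g$ is coprime to every $\ell\leq WQ$. So the sum over $a$ of the integrand equals
\begin{align*}
\frac1{\varphi(\ell)}\sum_{\chi\ \mathrm{mod}\ \ell}|\tau(\overline\chi)|^2\Big|\sum_kg(k)\chi(k)\e(k\beta)\Big|^2,
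\end{align*}
where $\tau$ is the Gauss sum. If $\chi$ has conductor $\ell_0$, then $|\tau(\overline\chi)|^2\leq\ell_0$, and the sum of $\ell_0/\varphi(\ell)$ over the multiples $\ell\leq WQ$ of $\ell_0$ is $\ll\cL^2$. Put $H=Y/(2Q)$ and
\begin{align*}
A(\chi)=\max_x\Big|\sum_{x<k\leq x+H}g(k)\chi(k)\Big|.
\end{align*}
By Lemma \ref{lem-mean}, the left side of \eqref{major-goal} is $\ll\cL^2YH^{-2}\sum_\chi A(\chi)^2$, where $\chi$ runs over the primitive characters of conductor at most $WQ$. It therefore suffices to show that
\begin{align}\label{A-goal}
\sum_\chi A(\chi)\ll H\cL^{-6}.
\end{align}

We apply Lemma \ref{lem-PNT} with $P=24WQ$, and with $N=2Y/R$ or $N=2R$. In both cases its right side is $O(\cL^{-6})$. For given $x$ and $p$, the prime $p'$ runs over
\begin{align*}
I_p=(x/p,(x+H)/p]\cap(Y/R,2Y/R],
\end{align*}
and $|I_p|+2Y/(RP)\ll H/R$. Replace the sum over $p'$ by $\sum_{n\in I_p}\delta_\chi(n)$. Since $\sum_{p\leq2R}\log p\ll R$, the total error in \eqref{A-goal} is $O(H\cL^{-6})$.

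Only the principal character and $\widetilde\chi$ are left. For these, with $\vartheta=1$ or $\vartheta=\widetilde\beta$, we have $\sum_{n\in I_p}\delta_\chi(n)=\pm\Psi(p)+O(1)$, where
\begin{align*}
\Psi(y)=\int_x^{x+H}1_{(Y/R,\,2Y/R]}(\xi/y)\,(\xi/y)^{\vartheta-1}\frac{d\xi}{y}.
\end{align*}
The terms $O(1)$ contribute $O(R)$, which is negligible. For fixed $\xi$, the integrand is at most $1/R$ for $y\in[R,2R]$, and it is monotone in $y$ on the interval where it is nonzero. Hence the maximum and the total variation of $\Psi$ on $[R,2R]$ are $O(H/R)$. By partial summation, the remaining contribution is
\begin{align*}
\ll\frac HR\max_{y\leq2R}\Big|\sum_{R<p\leq y}\omega(p)\chi(p)\log p\Big|.
\end{align*}
Now $\omega$ is a linear combination of nonprincipal characters $\psi$ modulo 24. The conductor of $\widetilde\chi$ exceeds 24 for large $Y$, so the primitive character inducing $\psi\chi$ is neither principal nor exceptional. Its conductor is at most $P$. By Lemma \ref{lem-PNT} the last sum is $O(R\cL^{-6})$, and \eqref{A-goal} follows.
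\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-grid}]
The \emph{shape} of a vector in $\Z^h$ is its class modulo $\Z\cdot(1,\dots,1)$. For $\mathbf e\in\{0,1\}^h$, let $\nu_{\mathbf e}$ be the law of the shape of a random vector with law $\mu_{e_1}\times\dots\times\mu_{e_h}$. We claim that
\begin{align}\label{shape}
\|\nu_{\mathbf e}-\nu_{\mathbf e'}\|_1\ll\cL^{-5}
\end{align}
if $\mathbf e$ and $\mathbf e'$ differ in one coordinate.

We may assume that this is the first coordinate. Represent shapes by vectors $(a_1,\dots,a_h)$ with $a_h=0$. For $\mathbf a=(a_2,\dots,a_{h-1})$ put $G_{\mathbf a}(b)=\prod_{i=2}^h\mu_{e_i}(a_i+b)$. Each $a_i$ takes at most $8Y$ values on the support. The Cauchy--Schwarz inequality, Parseval's identity and Lemma \ref{lem-fourier} give
\begin{align*}
\|\nu_{\mathbf e}-\nu_{\mathbf e'}\|_1&=\sum_{\mathbf a}\sum_{a_1}\Big|\sum_bf(a_1+b)G_{\mathbf a}(b)\Big|
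\leq\sqrt{8Y}\sum_{\mathbf a}\Big(\int_0^1|\widehat f|^2|\widehat G_{\mathbf a}|^2\Big)^{1/2}\\
&\ll\cL^{-5}\sum_{\mathbf a}\|G_{\mathbf a}\|_1+\cL^4Q^{-1/2}\sqrt{8Y}\sum_{\mathbf a}\|G_{\mathbf a}\|_2.
\end{align*}
The first sum equals 1. By \eqref{mu-bound},
\begin{align*}
\sqrt{8Y}\sum_{\mathbf a}\|G_{\mathbf a}\|_2\leq\sqrt{8Y}\,(8Y)^{h-2}\sqrt{4Y}\,(C\cL^2/Y)^{h-1}\leq(8C\cL^2)^{h-1}.
\end{align*}
If $c_*=c/360$, this is at most $Q^{1/4}$ for large $Y$. This proves \eqref{shape}.

Let $\mathbf e_1,\dots,\mathbf e_h$ be the columns of $(e_{ij})$. By \eqref{shape}, each $\nu_{\mathbf e_j}$ is within $O(h\cL^{-5})$ of $\nu_{\mathbf e_1}$. So these $h$ laws can be coupled in such a way that all the shapes agree with probability $1-O(h^2\cL^{-5})\geq\frac12$. Sampling each column conditionally on its shape, we obtain a random matrix $(k_{ij})$ in which $k_{ij}$ has law $\mu_{e_{ij}}$. By Markov's inequality, the probability that more than $h^2/20$ entries lie in $\cB$ is at most $\frac15$. Hence some outcome has at most $h^2/20$ such entries and has all its columns of the same shape. The latter means that $k_{ij}=a_i+b_j$.
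\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}
Let $\varepsilon\in\F_2$ be the parity opposite to the one that we wish to count. Let $B$ be a large power of two, and put
\begin{align}\label{parameters}
h=4\Big\lfloor\frac{c_*\log B}{4(\log\log B)^2}\Big\rfloor,\qquad
\Lambda=\frac{h}{15000\log h},\qquad Y=\Lambda B^3,\qquad Z=tB^2.
\end{align}
Then $\Lambda\asymp\log B/(\log\log B)^3$, and $h$ is admissible in Proposition \ref{prop-grid}. Let
\begin{align*}
S=\{24n-u:\ 0<24n-u\leq4YZ,\ n\equiv r\ (\mathrm{mod}\ t),\ p_{-u}(n)\not\equiv\varepsilon\ (\mathrm{mod}\ 2)\}.
\end{align*}
We will prove that
\begin{align}\label{S-goal}
|S|\gg\frac{YB}{\log Y}.
\end{align}
This implies the theorem. Indeed, take the largest power of two $B$ with $4YZ\leq X$. Then $X\asymp\Lambda B^5$, and the right side of \eqref{S-goal} is $\asymp\Lambda^{1/5}X^{4/5}/\log X$.

Suppose, for a contradiction, that $|S|\leq\eta YB/\log Y$ for a sufficiently small $\eta=\eta(t)>0$.

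\medskip
\noindent{\bf Step 1: Choice of the indices.}
Let $\cB$ be the set of positive integers $k$ for which
\begin{align*}
\#\{1\leq m\leq Z: km\in S\}>\frac{B}{640t}.
\end{align*}
Let $R$ run over the powers of two in $[Y^{2/5},Y^{9/20}]$. There are $\gg\log Y$ of them, and the sets $\cK_e(R)$ are pairwise disjoint. An element of $S$ is less than $Y^2$, so it has at most four prime factors exceeding $Y^{2/5}$. It therefore has at most six divisors in the union of these sets. Hence that union contains $O(|S|/B)$ elements of $\cB$, and for some $R$ the set $\cK_0(R)\cup\cK_1(R)$ contains $O(\eta Y/\log^2Y)$ of them. Fix this $R$. By \eqref{mu-bound} we have $\mu_0(\cB),\mu_1(\cB)\leq\frac1{100}$ if $\eta$ is small.

Let $\Phi$, $d$ and $s$ be as in Proposition \ref{prop-poly}, and let $X^I$ be a monomial of $\Phi$. By Proposition \ref{prop-grid} there are integers $k_{ij}=a_i+b_j$ such that
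\begin{align*}
k_{ij}\in\cK_1(R)\ \text{ for } (i,j)\in I,\qquad k_{ij}\in\cK_0(R)\ \text{ for } (i,j)\notin I,
\end{align*}
and $k_{ij}\in\cB$ for at most $h^2/20$ pairs. Define
\begin{align*}
x_{ij}=\cP^{(B)}_{-uk_{ij}}F_{k_{ij}},\qquad y=\Phi\big((x_{ij})\big)\in K_B.
\end{align*}

\noindent{\bf Step 2: Nonvanishing and the upper bound.}
By Proposition \ref{prop-val} and Lemma \ref{lem-color},
\begin{align*}
v(x_{ij})\geq\iota-\frac{B^2-64}{16},
\end{align*}
with equality if and only if $(i,j)\in I$. Every monomial of $\Phi$ other than $X^I$ has degree $d$ and contains a variable outside $I$. So the term $x^I$ has strictly smaller valuation than all the others. It follows that $y\neq0$ and $v(y)\geq-dB^2/16$. By Lemma \ref{lem-wang}(4), $y$ is integral over $\F_2[M,M^{-1}]$, and Lemma \ref{lem-norm} gives
\begin{align}\label{upper}
\sum_w\ord_q(\tau_wy)\leq\frac{h^2B^3}{512}.
\end{align}

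\noindent{\bf Step 3: The pole.}
We have $\tau_wy=\Phi((\tau_wx_{ij}))$. For $w\neq1$, \eqref{tau-w} and \eqref{Fk} show that every $\tau_wx_{ij}$ is a power series, because $uk_{ij}$ is odd. Thus
\begin{align}\label{lower-1}
\ord_q(\tau_wy)\geq0\qquad(w\neq1).
\end{align}
For $w=1$ we have $x_{ij}=E_{ij}+O(q)$, where the matrix $E_{ij}=q^{-ua_i}q^{-ub_j}$ is special. By Proposition \ref{prop-poly}, every nonzero coefficient of $\Phi(E+X)$ is a sum of products of at most $s$ entries of $E$. Since $uk_{ij}\leq12Y$ and $s\leq5h\log h$, we get
\begin{align}\label{lower-2}
\ord_qy\geq-12sY\geq-\frac{h^2B^3}{250}.
\end{align}

\noindent{\bf Step 4: The zeros.}
Let $\cW$ be the set of $w\neq1$ with $-u\kappa^2w\equiv24r-u\pmod{24t}$. This congruence always holds modulo 24, and it determines $w$ modulo $8t$. Hence
\begin{align*}
|\cW|\geq\frac B{8t}-1\geq\frac B{16t}.
\end{align*}
Let $w\in\cW$. All exponents of $\tau_wx_{ij}$ are positive and congruent to $-uwk_{ij}$ modulo $3B$. Let $\rho_{ij}$ be the least positive element of this class, and write
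\begin{align*}
\tau_wx_{ij}=E^{(w)}_{ij}+y^{(w)}_{ij},\qquad E^{(w)}_{ij}=\frac{\varepsilon q^{\rho_{ij}}}{1+q^{3B}}.
\end{align*}
Let $\alpha_i$ and $\beta_j$ be the least nonnegative residues of $-uwa_i$ and $-uwb_j$ modulo $3B$. Then $\rho_{ij}=\alpha_i+\beta_j-3B\gamma_{ij}$, where $\gamma_{ij}$ is 1 if $\alpha_i+\beta_j\geq3B$ and 0 otherwise. So $E^{(w)}$ is special, and its entries are power series. Let $g_w$ be the number of pairs $(i,j)$ with $\ord_qy^{(w)}_{ij}\leq Z$. By Proposition \ref{prop-poly}, each term in the expansion of $\Phi$ about $E^{(w)}$ involves at least $d-s$ distinct variables. Therefore
\begin{align}\label{order-w}
\ord_q(\tau_wy)\geq Z(d-s-g_w).
\end{align}

It remains to bound $\sum_wg_w$. Let $k=k_{ij}$, and let $m\leq Z$ be an exponent occurring in $y_{ij}^{(w)}$. Since $24t\mid3B$ and $k\equiv\kappa\pmod{24t}$, we have $km\equiv24r-u\pmod{24t}$. If $(m,k)=1$, then \eqref{Fk} shows that $[q^{km}]M^u\neq\varepsilon$, that is, $km\in S$. The number of $m\leq Z$ with $(m,k)>1$ is at most $2ZY^{-2/5}\leq B/(640t)$. Different values of $w$ give disjoint classes for $m$. Hence, if $k\notin\cB$, the pair $(i,j)$ is counted in $g_w$ for at most $B/(320t)\leq|\cW|/20$ values of $w$. At most $h^2/20$ pairs have $k\in\cB$, and so
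\begin{align*}
\sum_{w\in\cW}g_w\leq\frac{h^2|\cW|}{10}.
\end{align*}
As $d-s\geq h^2/5$ for large $h$, summing \eqref{order-w} yields
\begin{align}\label{lower-3}
\sum_{w\in\cW}\ord_q(\tau_wy)\geq\frac{h^2Z|\cW|}{10}\geq\frac{h^2B^3}{160}.
\end{align}

Since $\frac1{160}-\frac1{250}>\frac1{512}$, the bounds \eqref{lower-1}, \eqref{lower-2} and \eqref{lower-3} contradict \eqref{upper}. This proves \eqref{S-goal} and hence Theorem \ref{thm-main}. \qed

\section{Concluding Remarks}\label{sec-concluding}
The gain over \eqref{wang-bound} is $\Lambda^{1/5}$, where $\Lambda\asymp h/\log h$. Proposition \ref{prop-poly} allows $h$ to be arbitrarily large. The restriction on $h$ comes from Proposition \ref{prop-grid}, where we ask for every pattern $(e_{ij})$ to occur. There are $2^{h^2}$ patterns and at most $(4Y)^{2h-1}$ matrices $(a_i+b_j)$ with entries in $[1,4Y]$, so this is possible only for $h\ll\log Y$. To pass the exponent $4/5$ along these lines, one would need a different proof that $y\neq0$ when $h$ is a small power of $Y$.

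We have not treated the other 15 functions in Wang's conjecture. They involve higher levels, for which Proposition \ref{prop-val} and Lemma \ref{lem-color} would have to be replaced.

\end{document}
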